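\documentclass[10pt,reqno]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Ht}{\mathfrak{H}^{\ge2}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\DR}{\mathsf{DR}_*}
\newcommand{\ds}{\operatorname{ds}}
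\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\teta}{\widetilde{\eta}}

\begin{document}

\title[On the Conjectural Presentation of Multiple Eisenstein Series]{On the Failure of the Conjectural Presentation\\of the Algebra of Multiple Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Kanno, and Maesaka conjectured that the relations among multiple Eisenstein series are generated by an explicit family $R(u,v)$ and its derivatives. We show that this conjecture fails in every sufficiently large weight. In fact, the algebra defined by these relations has a strictly larger exponential growth rate than the algebra of multiple Eisenstein series. We also show that adding finitely many relations and their derivatives cannot repair the conjecture, since exponentially many are needed.
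\end{abstract}

\maketitle

\section{Introduction and Definitions}

For integers $k_1,\dots,k_r\ge2$ and a point $\tau$ of the upper half-plane, the multiple Eisenstein series of Gangl, Kaneko, and Zagier \cite{GKZ06} is
$$G_{k_1,\dots,k_r}(\tau):=\lim_{M\to\infty}\lim_{N\to\infty}
\sum_{\substack{\lambda_1\succ\dots\succ\lambda_r\succ0\\ \lambda_i=m_i\tau+n_i,\ |m_i|<M,\ |n_i|<N}}
\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}},$$
where $\ZZ\tau+\ZZ$ is ordered lexicographically in $(m,n)$. Its weight is $k_1+\dots+k_r$, and it is called admissible if $k_1\ge3$. Let $\E_k$ be the $\QQ$-span of the series of weight $k$, with $\E_0=\QQ$, and let $\E_k^{\mathrm{adm}}$ be the span of the admissible ones, with $\E_0^{\mathrm{adm}}=\QQ$.

Our subject is the set of all linear relations among these series. Put $z_k:=x^{k-1}y$, and consider the following subspaces of $\QQ\langle x,y\rangle$:
$$\Ht:=\QQ\langle z_2,z_3,\dots\rangle\ \subset\ \fH^0:=\QQ+x\QQ\langle x,y\rangle y\ \subset\ \fH^1:=\QQ\langle z_1,z_2,\dots\rangle.$$
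The space $\fH^1$ carries the shuffle product $\sha$ of words in $x,y$, and the harmonic product $*$, which is given by
$$z_ku*z_lv=z_k(u*z_lv)+z_l(z_ku*v)+z_{k+l}(u*v).$$
The map $G:z_{k_1}\cdots z_{k_r}\mapsto G_{k_1,\dots,k_r}$ is an algebra homomorphism on $(\Ht,*)$, and the problem is to describe its kernel. Let $\D:\fH^0\to\Ht$ be the Drop1 operator of Hirose, Maesaka, Seki, and Watanabe \cite{HMSW25}, which we recall in Lemma \ref{lem:drop}. For $u,v\in\Ht$, put
\begin{gather*}
\ds(z_m,u):=z_m*u-z_m\sha u,\qquad \theta(u):=-\D(\ds(z_2,u)),\\
R(u,v):=\ds(z_2,u*v)-\ds(z_2,u)*v-u*\ds(z_2,v).
\end{gather*}

\begin{thm}[{\cite{BKM26}}]\label{thm:BKM}
For $u,v\in\Ht$, the element $R(u,v)$ lies in $\Ht$ and satisfies $G(R(u,v))=0$. Moreover, $G(\theta(u))=2\pi i\frac{d}{d\tau}G(u)$.
\end{thm}

Hence $\ker G$ contains the ideal
$$\DR:=\langle\,\theta^n(R(u,v))*w\mid n\ge0,\ u,v,w\in\Ht\,\rangle_\QQ.$$
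Bachmann, Kanno, and Maesaka proposed the following analogue of the double shuffle conjecture for multiple zeta values.

\begin{conj}[{\cite[Conjecture 1.7]{BKM26}}]\label{conj:BKM}
We have $\DR=\ker G$.
\end{conj}

They found that the relations $R(u,v)$ account for the conjectural dimensions of $\E_k$ up to weight $16$, and they included the derivatives to supply the relations missing in weight $17$. They also proved that the graded algebra
$$\F=\bigoplus_{k\ge0}\F_k:=(\Ht,*)/\DR$$
carries an action of $\mathfrak{sl}_2$, and Bachmann and Kanno \cite{BK26} later proved the same for $\bigoplus_k\E_k$. We show that the two algebras nevertheless have different growth rates.

\begin{thm}\label{thm:main}
There are real numbers $\rho'>\rho>4/3$ such that $\dim\E_k=O(\rho^k)$, while $\dim\F_k\ge(\rho')^k$ for all sufficiently large $k$. In particular, Conjecture \ref{conj:BKM} fails in every sufficiently large weight.
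\end{thm}

\begin{thm}\label{thm:repair}
Let $\Sigma\subseteq\ker G$ be a graded subspace. Suppose that $\ker G$ is the smallest $\theta$-stable ideal containing $\Sigma$ and all $R(u,v)$. Then $\sum_k\rho^{-k}\dim\Sigma_k=\infty$. In particular, $\dim\Sigma_k>(4/3)^k$ for infinitely many $k$.
\end{thm}

The proofs use two recent analytic results. For $f=\sum_na_nq^n$ of weight $k$, where $q=e^{2\pi i\tau}$, write $f^\flat:=(-1)^k\sum_n\overline{a_n}q^n$.

\begin{thm}[{\cite[Theorems A and B]{BK26}}]\label{thm:BK}
The real linear relations among multiple Eisenstein series are spanned by the rational ones, and
$$\sum_k\E_k=\bigoplus_k\E_k=\bigoplus_{j,k\ge0}G_2^j\,\E_k^{\mathrm{adm}}.$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Yu26}}]\label{thm:Yu}
Let $f$ be a real linear combination of admissible multiple Eisenstein series of weight $k$. If $f^\flat=f$, then $f$ is a modular form of weight $k$ for $\mathrm{SL}_2(\ZZ)$.
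\end{thm}

In Section \ref{sec:theta}, we study the transpose $\Theta$ of $\theta$. We find a functional $\eta$ of weight $11$ which violates the relations $R(u,v)$, but only by a product of three elements of a certain Lie algebra $\fj$. In Section \ref{sec:dim}, we show that $\fj$ controls the size of $\E_k$. We then show that $\eta$ generates a much larger $\fj$-module than any such product does. It follows that most elements of this module satisfy all the relations in $\DR$, and there are too many of them to come from multiple Eisenstein series.

\section*{Use of AI}
This paper was written by an AI model. No step of the proofs relies on machine computation.

\section{Properties of $\Theta$}\label{sec:theta}

\subsection{Basic Properties of $\Theta$}

From now on, we extend scalars to $\RR$. By Theorem \ref{thm:BK}, this does not change $\dim\E_k$.

Let $\RR\langle X,Y\rangle$ be the graded dual of $\RR\langle x,y\rangle$, and put $Y_k:=X^{k-1}Y$. The graded dual of $\fH^1$ is the quotient by the words ending in $X$, which we identify with $\V:=\RR\langle Y_1,Y_2,\dots\rangle$. The graded dual of $\Ht$ is $\W:=\V/(Y_1)$, and we write $\overline F$ for the image in $\W$ of $F\in\V$. Both $\V$ and $\W$ are Hopf algebras under concatenation and the coproduct dual to $*$. We write $S$ for antipodes, $\varepsilon$ for counits, and $\sum F'\otimes F''$ for coproducts, including the deconcatenation coproduct of $\Ht$. The series
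$$T(\lambda):=1+\sum_{k\ge1}Y_k\lambda^{-k}$$
is group-like. Define primitive elements $e_j$ of weight $j+1$ by
$$\ell(\lambda):=\log T(\lambda)=\sum_{j\ge0}j!\,e_j\lambda^{-j-1}.$$
They generate $\V$ freely, and $e_0=Y_1$. We use the same letters for their images in $\W$. The primitive elements of $\W$ form the free Lie algebra $\ff$ on $e_1,e_2,\dots$, and $\W=U(\ff)$.

Let $\Theta:\W\to\W$ be the transpose of $\theta$. It lowers the weight by $2$. Let $\E^\vee\subseteq\F^\vee\subseteq\W$ be the annihilators of $\ker G$ and $\DR$, respectively.

Let $\fK\subset\fH^1$ be the span of the words containing $z_1$ at most once. We have $\fK=(\fK\cap\fH^0)\oplus(z_1*\Ht)$, and we extend $\D$ to $\fK$ by zero on the second summand.

\begin{lem}\label{lem:drop}
The map $\D:\fK\to\Ht$ is a projection of $(\Ht,*)$-modules. Its kernel is generated as a module by $z_1$ and the elements $\ds(z_1,w)$ with $w\in\Ht$.
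\end{lem}

\begin{proof}
For $w=z_{k_1}\cdots z_{k_r}$, let $\zeta_N(w)=\sum_{N>n_1>\dots>n_r>0}\prod_jn_j^{-k_j}$. These sequences in $N$ are linearly independent. By \cite{HMSW25}, the operator $\D$ is characterized on $\fH^0$ by $\zeta_N(\D(w))=\zeta_N^\diamondsuit(w)$ for all $N$. Here $\zeta_N^\diamondsuit(w)=\zeta_N(w)$ for $w\in\Ht$, and if $k_i$ is the only entry equal to $1$, where $i\ge2$, then
$$\zeta_N^\diamondsuit(w)=\zeta_N(w)+\sum_{N>n_1>\dots>n_{i-1}\ge n_i>\dots>n_r>0}\frac1{N-n_i}\prod_{j\ne i}n_j^{-k_j}.$$
Thus $\D$ is the identity on $\Ht$. The last sum becomes strictly ordered if $n_i$ is placed at $n_i-\frac12$. Multiplying it by $\zeta_N(v)$, with $v\in\Ht$, therefore gives the corresponding sums for those words of $w*v$ which still contain $z_1$. Hence $\D(w*v)=\D(w)*v$.

For $u,v,w\in\Ht$, we have the following congruences modulo $\Ht$:
\begin{equation}\label{eq:cong}
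uz_1v\equiv\sum u'*\bigl(z_1(S(u'')*v)\bigr),\qquad \ds(z_1,w)\equiv z_1w-z_1*w.
\end{equation}
The first follows from $u*z_1v\equiv\sum u'z_1(u''*v)$. The second holds because $z_1\sha w$ inserts $z_1$ once at the beginning and twice after each letter. For $w=z_{k_1}\cdots z_{k_r}\in\Ht$, the two product formulas give
$$\zeta_N(\ds(z_1,w))=\sum_{N>n_1>\dots>n_r>0}\ \prod_jn_j^{-k_j}\sum_{m=1}^{n_1}\frac1{N-m}.$$
By \eqref{eq:cong}, the additional sums in $\zeta_N^\diamondsuit(\ds(z_1,w))$ cancel this expression. So $\D(\ds(z_1,w))=0$. Finally, \eqref{eq:cong} shows that $\fK$ is the sum of $\Ht$ and the submodule in the statement, so this submodule is the whole kernel.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $C\subseteq\W$ be a graded subcoalgebra with $\Theta(C)\subseteq C$. If $\Theta$ is a coderivation of $C$, then the annihilator of $C$ is a $\theta$-stable ideal containing $\DR$.
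\end{lem}

\begin{proof}
The annihilator is clearly a $\theta$-stable ideal. By Lemma \ref{lem:drop},
$$R(u,v)=\D(R(u,v))=\theta(u)*v+u*\theta(v)-\theta(u*v),$$
and $C$ annihilates this element because $\Theta$ is a coderivation of $C$.
\end{proof}

Let $\partial$ be the derivation with $\partial X=1$ and $\partial Y=0$. Then $\partial T=-dT/d\lambda$, so $\partial e_j=e_{j-1}$, where $e_{-1}=0$. Thus $\partial$ is both a derivation and a coderivation of $\V$ and of $\W$. On $\W$, consider the Dynkin-type operator
$$\pi(F):=\sum S(F')\,\partial F''.$$
It commutes with $\partial$ and satisfies
\begin{equation}\label{eq:pi}
\pi(UV)=\sum S(V')\pi(U)V''+\varepsilon(U)\pi(V).
\end{equation}
In particular, $\pi(f_1\cdots f_n)=[\cdots[\partial f_1,f_2],\dots,f_n]$ for $f_i\in\ff$. Hence $\pi(\W)\subseteq\ff$. By \eqref{eq:pi}, the space $\ker\pi\cap\ker\varepsilon$ is a right ideal.

Let $P_m$ and $P_m^*$ be the operators on $\V$ transposed to $w\mapsto z_m\sha w$ and $w\mapsto z_m*w$, and put
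$$H_m(F):=\overline{P_mF-P_m^*F}.$$
By a group-like series, we mean a character of $(\fH^1,*)$ with values in a commutative $\RR$-algebra, regarded as a series in the $Y_k$.

\begin{lem}\label{lem:formula}
For every group-like series $g$, we have
$$\Theta(\overline g)=H_2(g)-2\pi\bigl(H_1(g)\overline g^{\,-1}\bigr)\overline g.$$
In particular, $\Theta(\overline\xi)=H_2(\xi)-2\pi(H_1(\xi))$ for every primitive $\xi\in\V$.
\end{lem}

\begin{proof}
The functional $d:=g\circ\D-g$ on $\fK$ vanishes on $\Ht$ and satisfies $d(u*w)=d(u)g(w)$ for $w\in\Ht$. Define a functional $c$ on $\Ht$ by $c(w):=d(z_1w)$, and put $V:=c\,\overline g^{\,-1}$. We have $d(\ds(z_1,w))=\langle H_1(g),w\rangle$ by Lemma \ref{lem:drop}. The second congruence in \eqref{eq:cong} therefore gives $V=H_1(g)\overline g^{\,-1}+d(z_1)$. The first gives
$$d(uz_1v)=\sum\langle\overline gS(c'),u\rangle\langle c'',v\rangle=\sum\langle S(V'),u\rangle\langle V''\overline g,v\rangle.$$
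A letter $z_1$ occurs in $z_2\sha w$ exactly when the inserted $y$ is adjacent to another $y$. Hence
$$-\ds(z_2,w)\equiv2\sum\partial^{\mathsf t}(w')z_1w''\pmod{\Ht},$$
where $\partial^{\mathsf t}$ is the transpose of $\partial$. Applying $g\circ\D=g+d$, we obtain
$$\Theta(\overline g)=H_2(g)+2\sum\partial(S(V'))V''\overline g=H_2(g)-2\pi(V)\overline g.$$
Since $\pi(1)=0$, this is the first assertion. For the second, take $g=1+\epsilon\xi$ with $\epsilon^2=0$.
\end{proof}

We next make $P_1$ and $P_2$ explicit. For $F\in\V$, write $F=\varepsilon(F)+\sum_kF_{(k)}Y_k$, and put $F^\sharp:=F-F_{(1)}Y_1$. Define a bilinear operation on $\V$ by
$$(UY_k)\circ(Y_lV):=UY_{k+l-1}V,\qquad 1\circ F=F\circ1:=0,$$
and a linear map by
$$\mu_t(Y_{k_1}\cdots Y_{k_r}):=\sum_{0<j<r}e^{t\partial}(Y_{k_1}\cdots Y_{k_j})\circ(Y_{k_{j+1}}\cdots Y_{k_r}).$$
The operator $P_m$ deletes one letter $Y$ and $m-1$ letters $X$ to its left in all possible ways, and then discards the words ending in $X$. Thus
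\begin{equation}\label{eq:P}
\sum_{m\ge1}t^{m-1}P_mF=\mu_t(F)+(e^{t\partial}F)_{(1)}.
\end{equation}
The discarded part is $\sum_{k\ge2}F_{(k)}X^{k-1}$ for $m=1$, and $\sum_{k\ge2}(\partial F)_{(k)}X^{k-1}$ for $m=2$. Before anything is discarded, the deletion commutes with $\partial$. Therefore
\begin{equation}\label{eq:Pd}
P_1\partial F=\partial P_1F+F_{(2)},\qquad P_2\partial F=\partial P_2F+(\partial F)_{(2)}.
\end{equation}

Let $L_\xi$ denote left multiplication by $\xi$, let $W$ be multiplication by the weight, and put
$$a:=Y_2=e_1\in\ff,\qquad b:=[Y_2,Y_3]=2[e_1,e_2]\in\ff.$$

\begin{lem}\label{lem:comm}
Let $\xi\in\V$ be primitive with $\partial\xi\in\RR Y_1$. For every group-like series $g$, we have
\begin{equation}\label{eq:comm}
\Theta(\overline\xi\overline g)-\overline\xi\,\Theta(\overline g)
=\Theta(\overline\xi)\overline g-2\pi\bigl(\overline{\xi^\sharp\circ g}\;\overline g^{\,-1}\bigr)\overline g.
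\end{equation}
Moreover, $[\Theta,L_a]=-2W$ on $\W$.
\end{lem}

\begin{proof}
The operators $P_m^*$ are derivations of $\V$, and \eqref{eq:P} gives
\begin{align*}
P_1(\xi g)&=P_1(\xi)g+\xi P_1(g)+\xi^\sharp\circ g,\\
P_2(\xi g)&=P_2(\xi)g+\xi P_2(g)+(\partial\xi)P_1(g)+(\partial\xi)^\sharp\circ g.
\end{align*}
The last two terms of the second line vanish in $\W$. Put $V:=H_1(g)\overline g^{\,-1}$. Replacing $g$ by $(1+\epsilon\xi)g$, where $\epsilon^2=0$, changes $V$ by $\epsilon$ times
$$H_1(\xi)+[\overline\xi,V]+\overline{\xi^\sharp\circ g}\;\overline g^{\,-1}.$$
Since $\partial\overline\xi=0$, equation \eqref{eq:pi} gives $\pi([\overline\xi,V])=[\overline\xi,\pi(V)]$. The coefficient of $\epsilon$ in Lemma \ref{lem:formula} is now \eqref{eq:comm}.

Take $\xi=e_1=Y_2-\frac12Y_1^2$. Then $\xi^\sharp=Y_2$, and $\Theta(a)=0$ because $\theta(1)=0$. Put $c(g):=\pi(\overline{Y_2\circ g}\;\overline g^{\,-1})$. From $Y_2\circ(gh)=(Y_2\circ g)h+Y_2\circ h$ and \eqref{eq:pi}, we get $c(gh)=c(g)+\overline g\,c(h)\overline g^{\,-1}$. From $Y_2\circ T=\lambda(T-1)-Y_1$, we get $c(T)\overline T=\lambda\,\partial\overline T=W\overline T$. Hence $c(g)\overline g=W\overline g$ for every product $g=T(\lambda_1)\cdots T(\lambda_n)$. The coefficients of these products span $\V$, which proves the last assertion.
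\end{proof}

\begin{remark}
Modulo $\DR$, the transpose of the last identity is one of the $\mathfrak{sl}_2$-relations of \cite{BKM26}. We need it on the whole of $\W$.
\end{remark}

\subsection{Operators Commuting with $\Theta$}

We use the Ihara action and its infinitesimal version,
$$I_\Phi(F):=F(\Phi X\Phi^{-1},Y)\Phi,\qquad s_\psi(F):=D_\psi(F)+F\psi.$$
Here $\Phi$ is a series in $X,Y$ with constant term $1$, $\psi$ is a series with constant term $0$, and $D_\psi$ is the derivation with $D_\psi X=[\psi,X]$ and $D_\psi Y=0$. The operators $I_\Phi$ and $s_\psi$ preserve the span of the words ending in $X$, so they act on the completion of $\V$. Since $D_\psi Y_1=0$, the operator $s_\psi$ preserves the ideals $(Y_1)$ and $(Y_1)^2$. The same holds for $I_\Phi$.

We recall the following results of Racinet \cite{Rac02} on the double shuffle Lie algebra $\mathfrak{dmr}_0$, which consists of Lie polynomials of weight at least $3$.
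\begin{enumerate}
\item[(R1)] For $\psi\in\mathfrak{dmr}_0$ of weight $n$, there is a scalar $c$ such that $s_\psi+cL_{Y_1^n}$ is a coderivation of $\V$.
\item[(R2)] If $\Phi_1,\Phi_2$ are real solutions of the regularized double shuffle equations with the same coefficient of $XY$, then $I_{\Phi_2}=\exp(s_\psi)I_{\Phi_1}$ for some $\psi$ in the completion of $\mathfrak{dmr}_0$.
\end{enumerate}

Let $\Phi$ be the generating series of the shuffle-regularized multiple zeta values, and let $\Phi^-:=\Phi(-X,-Y)$. By (R2), we have $I_{\Phi^-}=\exp(s_\psi)I_\Phi$ for some $\psi=\sum_n\psi_n$. Changing the signs of $X$ and $Y$ in this identity shows that $\psi_n=0$ for even $n$. Comparing the terms linear in $Y$ gives
\begin{equation}\label{eq:psi}
\psi_n=-2\zeta(n)\ad(X)^{n-1}(Y)+(\text{terms of higher degree in }Y)\qquad(n\ge3\text{ odd}).
\end{equation}
For odd $n\ge3$, let $s_n$ and $D_n$ be the operators on $\W$ induced by $s_{\psi_n}$ and $D_{\psi_n}$.

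\begin{lem}\label{lem:sn}
The operator $s_n$ is a coderivation of $\W$ and commutes with $\Theta$. The derivation $D_n$ preserves $\ff$, commutes with $\partial$, and satisfies $[s_n,L_\xi]=L_{D_n\xi}$.
\end{lem}

\begin{proof}
By (R1), $s_n$ is a coderivation of $\W$, so $s_n(1)$ is primitive. Since $D_nF=s_nF-Fs_n(1)$, the derivation $D_n$ is also a coderivation, and the formula for $[s_n,L_\xi]$ follows. We have $\partial\psi_n=0$ because $\psi_n$ is a Lie polynomial of weight greater than $1$. Hence $[D_n,\partial]=0$.

Let $\sigma_n$ be the transpose of $s_{\psi_n}$ on $\fH^1$. It preserves $\Ht$ and $\fK$, and it annihilates $z_1$ and $z_2$. It is a derivation for $\sha$, since $\psi_n$ is a Lie polynomial. The transpose of $L_{Y_1^n}$ vanishes on $\fK$, so by (R1), $\sigma_n$ agrees on $\fK$ with a derivation for $*$. Consequently,
$$\sigma_n(\ds(z_m,w))=\ds(z_m,\sigma_nw)\qquad(m=1,2,\ w\in\Ht).$$
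By Lemma \ref{lem:drop}, $\sigma_n$ preserves both the kernel and the image of the projection $\D$ on $\fK$. It therefore commutes with $\D$, and hence with $\theta$.
\end{proof}

\begin{definition}
Let $\fj\subseteq\ff$ be the Lie algebra generated by the elements $D_{n_1}\cdots D_{n_r}a$ with $r\ge0$. Let $B:=U(\fj)\subseteq\W$, and let $B^{(3)}\subseteq B$ be the span of the products of at most three elements of $\fj$.
\end{definition}

The spaces $\fj$, $B$, and $B^{(3)}$ are stable under $\ad(a)$ and all $D_n$, and they are annihilated by $\partial$.

\begin{lem}\label{lem:low}
We have $b\in\fj$ and $\fj_9=\ff_9\cap\ker\partial$. Moreover, $\fj/[\fj,\fj]$ is nonzero in weights $2$, $5$, $7$, and $8$.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, the part of $D_na$ of lowest degree in $Y$ is the image of $2\zeta(n)\ad(X)^n(Y)Y$, which is nonzero and has degree $2$. Since $\ff_5=\RR e_4+\RR b$, the element $D_3a$ is a nonzero multiple of $b$.

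The elements $D_7a$, $[a,D_5a]$, and $[a,[a,b]]$ of $\fj_9$ have lowest degrees $2$, $3$, and $4$ in $Y$, so they are independent. The space $\ff_9$ has dimension $8$. The images under $\partial$ of $e_8$, $[e_1,e_6]$, $[e_2,e_5]$, $[e_1,[e_1,e_4]]$, and $[e_3,[e_1,e_2]]$ are independent. Hence $\dim(\ff_9\cap\ker\partial)\le3$, which proves the equality.

In weights at most $8$, the space $[\fj,\fj]$ is spanned by $[a,b]$, and $D_5a$ is not a multiple of this element. Finally, $D_3b=[D_3a,Y_3]+[a,D_3Y_3]$ is nonzero, because $[b,Y_3]$ contains the word $Y_3Y_2Y_3$, which does not occur in $[a,\W]$.
\end{proof}

\subsection{An Element of Weight $11$}

We abbreviate $(ij\cdots k):=e_ie_j\cdots e_k$ and $[ijk]:=[e_i,[e_j,e_k]]$. Define a primitive element of $\V$ by
$$\teta:=[224]-[323]+[413]-2[134]-2[512]+2[404]-5[503]+7[602]-7[701].$$
The Jacobi identities $[214]=[124]+[412]$ and $[304]=[034]+[403]$ show that $\partial\teta=0$. Its image $\eta\in\ff_{11}$ is $\eta=\sum_{j=1}^5A_je_j$, where
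\begin{gather*}
A_1=2(52)+2(34)-3(43),\qquad A_2=-2(51)-2(24)+(42)+(33),\\
A_3=2(14)+(41)-2(32)+(23),\qquad A_4=-3(13)+(31)+(22),\qquad A_5=2(12)-2(21).
\end{gather*}
In $\W$, we have $\pi(e_ie_j)=[e_{i-1},e_j]$ and $e_0=0$. This gives $\pi(A_j)=0$ for each $j$, and therefore
\begin{equation}\label{eq:A}
\pi(A_1\W+\dots+A_5\W)=0.
\end{equation}

\begin{thm}\label{thm:eta}
We have $[\Theta,L_\eta]=L_{\Theta\eta}$ and
$$\Theta\eta\equiv-\frac1{12}\,aba\pmod{\fj}.$$
\end{thm}

\begin{proof}
Since $e_0^\sharp=0$, the image of $\teta^\sharp\circ F$ lies in $\sum_jA_j\W$ for every $F\in\V$. The first assertion thus follows from \eqref{eq:comm} and \eqref{eq:A}.

As $\teta$ is primitive of weight $11$, we have $P_1^*\teta=P_2^*\teta=0$. Lemma \ref{lem:formula} gives
\begin{equation}\label{eq:omega}
\Theta\eta=\overline{P_2\teta}-2\pi\bigl(\overline{P_1\teta}\bigr).
\end{equation}
By \eqref{eq:Pd}, we have $\partial P_2\teta=0$ and $\partial P_1\teta=-\teta_{(2)}$. The image of $\teta_{(2)}$ lies in $\sum_jA_j\W$, so $\partial\Theta\eta=0$. Since also $\partial(aba)=0$, Lemma \ref{lem:low} shows that it suffices to prove the congruence modulo $\ff$. By \eqref{eq:P} and \eqref{eq:omega}, we need only compute the coefficient of $t$ in $\overline{\mu_t(\teta)}$.

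We pass to logarithmic coordinates, as is done for Fox pairings in \cite{MT13}. Put
$$\beta(z):=\frac z{e^z-1}=1-\frac z2+\frac{z^2}{12}+O(z^4).$$
We have $e^{t\partial}T(\lambda)=T(\lambda-t)$ and
\begin{gather*}
T(\lambda)\circ T(\nu)=\frac{T(\lambda)-T(\nu)}{\nu-\lambda},\\
\mu_t(UV)=\mu_t(U)V+(e^{t\partial}U)\circ V+(e^{t\partial}U)\mu_t(V).
\end{gather*}
In particular, $\mu_t((T-1)^n)=t^{-1}(e^{t\partial}-1)(T-1)^{n-1}$ for $n\ge1$. Since $\ell=\beta(\ell)(T-1)$, we obtain
\begin{equation}\label{eq:log}
\ell(\lambda)\circ\ell(\nu)=\frac{\ell(\lambda)\beta(\ell(\nu))-\beta(\ell(\lambda))\ell(\nu)}{\nu-\lambda},
\qquad \mu_t(\ell(\lambda))=\frac{e^{t\partial}-1}{t}\,\beta(\ell(\lambda)).
\end{equation}

We now sort the terms of $\overline{P_2\teta}$ by their length as words in the $e_j$. Only the lengths $2$, $3$, and $4$ can occur, since the weight is $9$. The part of length $2$ is annihilated by $\partial$, so it is a multiple of $\sum_{i=1}^6(-1)^ie_ie_{7-i}\in\ff$. The first expression in \eqref{eq:log} has no term of length $2$. Thus the part of $\mu_t(\teta)$ of length $3$ comes only from the second, and it telescopes to $-\frac1{2t}(e^{t\partial}-1)\teta=0$.

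For length $4$, define linear maps $\alpha$ and $\gamma$ by
$$\alpha(\ell(\lambda))=\ell(\lambda)^2,\qquad
\gamma(\ell(\lambda)\ell(\nu))=\ell(\lambda)\frac{\ell(\lambda)-\ell(\nu)}{\nu-\lambda}\ell(\nu).$$
The map $\alpha$ commutes with $\partial$. Explicitly,
$$\alpha(e_n)=\sum_{i+j=n-1}\frac{i!\,j!}{n!}\,e_ie_j,\qquad
\gamma(e_me_n)=\sum_{\substack{i+h+j=m+n-2\\ i<m,\ j<n}}\frac{i!\,h!\,j!}{m!\,n!}\,e_ie_he_j.$$
Let a subscript on $\alpha$, $\gamma$, or $\partial$ indicate the positions on which it acts, and put $\partial_{\le i}:=\partial_1+\dots+\partial_i$. By \eqref{eq:log}, the part of $\mu_t(\teta)$ of length $4$ is
$$\frac1{12}\sum_{i=1}^3\alpha_i\,\frac{e^{t\partial_{\le i}}-e^{t\partial_{\le i-1}}}{t}\,\teta-\frac1{12}\sum_{i=1}^2\gamma_{i,i+1}\,e^{t\partial_{\le i}}\,\teta.$$
We have $\partial_{\le2}\teta=-\partial_3\teta$, and $\teta$ is invariant under the reversal $\mathrm{rev}$ of words. Words containing $e_0$ contribute nothing in $\W$. Hence the coefficient of $t$ has image
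$$\frac1{12}(1-\mathrm{rev})\Lambda,\qquad\Lambda:=\frac12(\alpha_1-\alpha_2)\partial_1^2\eta-\gamma_{12}\partial_1\eta.$$
In $\W$, we have
\begin{align*}
\partial_1\eta&=2(421)+2(241)-3(331)+(322)+(232)\\
&\qquad-2(412)-2(115)+(313)+(214)+(124)-2(142)-2(223)+(133),\\
\partial_1^2\eta&=-2(312)+2(321)+2(141)-3(231)+(132)+(213)+(114)+(222)-2(123).
\end{align*}
The only nonzero values of $\alpha$ and $\gamma$ that occur are
\begin{gather*}
\alpha(e_3)=\tfrac16(11),\qquad\alpha(e_4)=\tfrac1{12}\bigl((12)+(21)\bigr),\qquad\gamma(e_2e_3)=\gamma(e_3e_2)=\tfrac1{12}(111),\\
\gamma(e_2e_4)=\tfrac1{24}\bigl((121)+(112)\bigr),\qquad\gamma(e_4e_2)=\tfrac1{24}\bigl((211)+(121)\bigr),\\
\gamma(e_3e_3)=\tfrac1{18}\bigl((211)+(121)+(112)\bigr).
\end{gather*}
In the basis $(2111),(1211),(1121),(1112)$, we find
$$\alpha_1\partial_1^2\eta=\tfrac16(0,0,2,-2),\qquad\alpha_2\partial_1^2\eta=\tfrac16(-3,1,1,1),\qquad\gamma_{12}\partial_1\eta=\tfrac1{12}(-1,0,-1,2).$$
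Thus $\Lambda=\frac1{12}(4,-1,2,-5)$, and
$$\frac1{12}(1-\mathrm{rev})\Lambda=\frac1{48}(3,-1,1,-3)=-\frac1{12}\,aba-\frac1{32}[a,[a,b]].$$
This proves the congruence.
\end{proof}

Let $\N\subseteq\ff$ be the smallest subspace which contains $\eta$ and is stable under $\ad(a)$ and all $D_n$. It is graded. Since $[D_n,\ad(\xi)]=\ad(D_n\xi)$, it is also stable under $\ad(\fj)$.

\begin{lem}\label{lem:N}
For $\xi\in\N$, we have $[\Theta,L_\xi]=L_{\Theta\xi}$ and $\Theta\xi\in\N+B^{(3)}$.
\end{lem}

\begin{proof}
Both assertions hold for $\eta$ by Theorem \ref{thm:eta}. Suppose that they hold for a homogeneous $\xi\in\N$. Lemmas \ref{lem:comm} and \ref{lem:sn} and the Jacobi identity give
$$[\Theta,L_{D_n\xi}]=L_{D_n\Theta\xi},\qquad[\Theta,L_{[a,\xi]}]=L_{[a,\Theta\xi]-2W\xi}.$$
Evaluating at $1$, we see that both assertions hold for $D_n\xi$ and $[a,\xi]$.
\end{proof}

\begin{lem}\label{lem:inj}
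For $n>2$, the map $\fj_n\to\ff/\fj$ given by $\xi\mapsto[\xi,\eta]$ is injective.
\end{lem}

\begin{proof}
The coderivations $K$ of $\W$ for which $[\Theta,K]$ is again a coderivation form a Lie algebra. It contains $L_a$ and all $s_n$, and hence all $L_\xi$ with $\xi\in\fj$. A coderivation sends $1$ into $\ff$, so $\Theta(\fj)\subseteq\ff$. For the same reason, evaluating
$$[\Theta,L_{[\xi,\eta]}]=[[\Theta,L_\xi],L_\eta]+L_{[\xi,\Theta\eta]}$$
at $1$ gives $\Theta[\xi,\eta]\equiv[\xi,\Theta\eta]\pmod\ff$.

Suppose that $[\xi,\eta]\in\fj$. Then $[\xi,aba]\in\ff$ by Theorem \ref{thm:eta}. Taking the symbol of degree $3$ for the Poincar\'e--Birkhoff--Witt (PBW) filtration, we obtain
$$2a\cdot b\cdot[\xi,a]+a^2\cdot[\xi,b]=0$$
in the symmetric algebra of $\ff$. By unique factorization, $[\xi,a]$ is a multiple of $a$, and it vanishes by comparison of weights. The centralizer of $a$ in $\ff$ is $\RR a$, so $\xi=0$.
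\end{proof}

\section{Dimension Estimates for $\E_k$ and $\F_k$}\label{sec:dim}

For a graded space $V$, write $V(t):=\sum_nt^n\dim V_n$. By the Shirshov--Witt theorem (see \cite{Reu93}), $\fj$ is the free Lie algebra on a set $\X$ of homogeneous elements. Put $\X(t):=\sum_{\xi\in\X}t^{\wt(\xi)}$. The definition of $\fj$ and Lemma \ref{lem:low} give the coefficientwise bounds
$$t^2+t^5+t^7+t^8\le\X(t)\le\frac{t^2}{1-t^3/(1-t^2)}.$$
At $t=3/4$, the left side exceeds $1$, and the right side converges because $t^3/(1-t^2)=27/28$. Hence there is a unique $t_0\in(0,3/4)$ with $\X(t_0)=1$. We set
$$\rho:=1/t_0,\qquad\kappa:=4t_0/3<1,\qquad\|V\|_N:=\sum_{n\le N}t_0^n\dim V_n.$$
Writing $\X_n$ for the set of elements of $\X$ of weight $n$, we have
\begin{equation}\label{eq:few}
|\X_n|\,t_0^n=O(\kappa^n).
\end{equation}
Since $B(t)=1/(1-\X(t))$, we have $B(t_0)=\infty$, and $\dim B_n\le\rho^n$ by induction on $n$. The PBW formula $B(t)=\prod_n(1-t^n)^{-\dim\fj_n}$ then shows that $\fj(t_0)=\infty$.

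\begin{lem}\label{lem:log}
Let $\fh\subseteq\ff$ be a graded Lie subalgebra with $\dim U(\fh)_n\le\rho^n$ for all $n$. Then $\|\fh\|_N=O(\log N)$. In particular, $\|\fj\|_N=O(\log N)$ and $\|B^{(3)}\|_N=O(\log^3N)$.
\end{lem}

\begin{proof}
Put $t:=t_0N/(N+1)$. The PBW formula gives $\exp(\fh(t))\le U(\fh)(t)\le N+1$. For $n\le N$, we have $t_0^n\le3t^n$, so $\|\fh\|_N\le3\log(N+1)$. Finally, $\|B^{(3)}\|_N\le(1+\|\fj\|_N)^3$.
\end{proof}

\subsection{The upper bound for $\E_k$}

Kina \cite{Kin26} bounds $\dim\E_k$ by induction on the weight, using the fact that $f\mapsto f-f^\flat$ lowers the weight and, on admissible series, has only modular forms in its kernel. We apply this argument to the operators $s_n$ in order to obtain a bound in terms of $\fj$.

\begin{thm}\label{thm:upper}
There is a graded subspace $Z\subseteq\E^\vee$ with $Z(3/4)<\infty$ and $\E^\vee=BZ$. Consequently,
$$\dim\E_k=O(\rho^k)\qquad\text{and}\qquad\|\E^\vee\cap\ff\|_N=O(\log N).$$
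\end{thm}

\begin{proof}
Let $\mathbf G:=\sum G_{k_1,\dots,k_r}Y_{k_1}\cdots Y_{k_r}$, where all $k_i\ge2$. Define $\mathbf G^\flat$ and $\mathbf g$ in the same way from the series $G^\flat_{k_1,\dots,k_r}$ and
$$g_{k_1,\dots,k_r}:=\sum_{\substack{m_1>\dots>m_r>0\\ n_1,\dots,n_r>0}}\ \prod_{j=1}^r\frac{(-2\pi i)^{k_j}}{(k_j-1)!}n_j^{k_j-1}q^{m_jn_j}.$$
The Fourier expansion of Bachmann and Tasaka \cite[Theorem 1.1]{BT18} states that $\mathbf G=I_\Phi(\mathbf g)$. They express it through the Goncharov coproduct, which is dual to the Ihara action (see \cite[Section 2.4]{HST26}). Each $g_{k_1,\dots,k_r}$ is fixed by $\flat$, and $\Phi$ has real coefficients. Hence
$$\mathbf G^\flat=I_{\Phi^-}(\mathbf g)=\exp(s_3+s_5+\cdots)\mathbf G.$$
In terms of the transposes $\sigma_n$ of the $s_n$, this says that
\begin{equation}\label{eq:flat}
G(w)^\flat=G\bigl(\exp(\sigma_3+\sigma_5+\cdots)w\bigr)
\end{equation}
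for every homogeneous $w\in\Ht$. The ideal $\ker G$ is graded by Theorem \ref{thm:BK}. It is therefore preserved by this exponential, by its logarithm, and by each $\sigma_n$.

The transpose of $L_a$ is a derivation of $(\Ht,*)$ which sends $z_2$ to $1$ and annihilates the words beginning with $z_k$, $k\ge3$. These elements generate $(\Ht,*)$. By Theorem \ref{thm:BK}, this derivation descends to the operator $\partial/\partial G_2$, whose kernel in weight $k$ is $\E_k^{\mathrm{adm}}$. Thus $\E^\vee$ is stable under $L_a$ and all $s_n$, and hence under left multiplication by $B$.

If $f\in\E_k$ is annihilated by $\partial/\partial G_2$ and all $\sigma_n$, then $f$ is admissible, and $f^\flat=f$ by \eqref{eq:flat}. So $f$ is a modular form by Theorem \ref{thm:Yu}. Dually, $a\E^\vee+\sum_ns_n\E^\vee$ has a graded complement $Z^0$ in $\E^\vee$ with $\dim Z^0_k\le k+1$. Let $Z$ be the sum of the spaces $s_{n_1}\cdots s_{n_r}Z^0$ with $r\ge0$. Then $Z(3/4)\le28\,Z^0(3/4)<\infty$. The space $BZ\subseteq\E^\vee$ contains $Z^0$ and is stable under $L_a$ and all $s_n$, because $s_n(uz)=D_n(u)z+us_n(z)$. Induction on the weight gives $\E^\vee=BZ$.

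It follows that $\dim\E_k\le\rho^kZ(t_0)$. Moreover, $\E^\vee\subseteq Z+\fj\W$, and $\ff\cap\fj\W=\fj$ by PBW. Hence $\|\E^\vee\cap\ff\|_N\le\|\fj\|_N+\|Z\|_N=O(\log N)$.
\end{proof}

\subsection{The size of $\N$}

Call a family of homogeneous elements of $\W$ \emph{independent} if it is linearly independent over $\W$ acting on the left. The family $\X$ is independent, since $B$ is the free algebra on $\X$ and $\W$ is a free right $B$-module by PBW.

We use the following simple case of Cohn's weak algorithm \cite{Coh06}. If all members of a family have weight at most $n$, and there is no nontrivial relation of weight at most $n$, then the family is independent. Indeed, in a homogeneous relation of weight greater than $n$, all coefficients have positive weight. Collecting the terms with a given first letter and deleting that letter gives a relation of smaller weight.

\begin{thm}\label{thm:large}
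There is a constant $c>0$ such that $\|\N\|_N\ge c\sqrt N$ for all sufficiently large $N$.
\end{thm}

\begin{proof}
Let $Q$ be the image of $B\eta$ in $\W/\W\fj=\W/\W\X$. For $u\in B$, we have $u\eta\equiv\ad(u)\eta\pmod{\W\fj}$ and $\ad(u)\eta\in\N$. Hence $\dim\N_n\ge\dim Q_n$. Since $\ff\cap\W\fj=\fj$, Lemma \ref{lem:inj} gives $\dim Q_{n+11}\ge\dim\fj_n$ for $n>2$. Therefore
\begin{equation}\label{eq:div}
\sum_nt_0^n\dim Q_n=\infty.
\end{equation}

Put $m(n):=n-\lfloor\sqrt n\rfloor$. Call a finite family $\mathcal A$ of homogeneous elements of $B\eta$ \emph{$n$-good} if its weights lie in $[m(n),n]$ and the disjoint union $\mathcal A\sqcup\X_{\le n}$ is independent. Define its mass by $M(\mathcal A):=\sum_{f\in\mathcal A}t_0^{\wt(f)}$. By the criterion above, lifts to $B\eta$ of a basis of $Q_n$ form an $n$-good family of mass $t_0^n\dim Q_n$.

We claim that every $(n-1)$-good family $\mathcal A$ gives an $n$-good family of mass at least
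\begin{equation}\label{eq:loss}
(1-\epsilon_n)M(\mathcal A)-\delta_n,\qquad\text{where}\quad
\epsilon_n:=\sum_{i>\sqrt n}|\X_i|\,t_0^i,\quad\delta_n:=|\X_n|\,t_0^{m(n)}.
\end{equation}
First, replace each $f\in\mathcal A$ of weight less than $m(n)$ by all products $\xi f$ with $\xi\in\X$ and $\wt(\xi f)\le n$. Such an $f$ has weight $m(n)-1$, so the new family $\mathcal A'$ has weights in $[m(n),n]$. Since $\X(t_0)=1$, its mass is at least $(1-\epsilon_n)M(\mathcal A)$. The family $\mathcal A'\sqcup\X_{\le n-1}$ is independent, because both $\mathcal A\sqcup\X_{\le n-1}$ and $\X$ are.

Next, consider the relations among $\mathcal A'\sqcup\X_{\le n}$. There are none of weight less than $n$. A relation of weight $n$ is determined by its scalar coefficients on $\X_n$, so these relations form a space of dimension at most $|\X_n|$. Every nonzero relation involves a member of $\mathcal A'$, and deleting that member lowers the dimension of this space. After at most $|\X_n|$ deletions, no relation of weight at most $n$ remains, and the family is $n$-good. The deleted mass is at most $\delta_n$. This proves the claim.

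By \eqref{eq:few}, we have $\sum_n\epsilon_n<\infty$, and $\delta_n$ decays exponentially. By \eqref{eq:div}, we can therefore choose $n_0$ with
$$\prod_{n>n_0}(1-\epsilon_n)\ge\frac12\qquad\text{and}\qquad
c_0:=\frac12\,t_0^{n_0}\dim Q_{n_0}-\sum_{n>n_0}\delta_n>0.$$
Iterating \eqref{eq:loss}, we obtain an $n$-good family of mass at least $c_0$ for every $n\ge n_0$. Such a family is linearly independent in $Q$, so
$$\sum_{m(n)\le i\le n}t_0^i\dim Q_i\ge c_0\qquad(n\ge n_0).$$
For $n=j^2$, the intervals $[j^2-j,j^2]$ are disjoint. Summing over $j\le\sqrt N$ proves the theorem.
\end{proof}

\subsection{The lower bound for $\F_k$}

For a graded subspace $\Sigma\subseteq\ker G$, define
$$\N^\Sigma:=\{\xi\in\N\mid\Theta^i\xi\in\N\text{ and }\langle\Theta^i\xi,\Sigma\rangle=0\text{ for all }i\ge0\}.$$
This is a graded $\Theta$-stable subspace of $\ff$.

\begin{lem}\label{lem:core}
If $\Sigma(t_0)<\infty$, then $\|\N^\Sigma\|_N\ge\frac c2\sqrt N$ for all sufficiently large $N$.
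\end{lem}

\begin{proof}
If $\xi\in\N$ annihilates $\Sigma$ and $\Theta\xi\in\N^\Sigma$, then $\xi\in\N^\Sigma$. By Lemma \ref{lem:N}, we therefore have an injection
$$(\N/\N^\Sigma)_n\longrightarrow\bigl((\N+B^{(3)})/\N^\Sigma\bigr)_{n-2}\oplus\Sigma_n^*,\qquad\xi\longmapsto(\Theta\xi,\ \xi|_{\Sigma_n}).$$
Multiplying the resulting inequality of dimensions by $t_0^n$ and summing over $n\le N$, we obtain
$$(1-t_0^2)\,\|\N/\N^\Sigma\|_N\le\|B^{(3)}\|_N+\Sigma(t_0)=O(\log^3N)$$
by Lemma \ref{lem:log}. The assertion now follows from Theorem \ref{thm:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound for $\E_k$ is contained in Theorem \ref{thm:upper}. Take $\Sigma=0$, let $\fh\subseteq\ff$ be the Lie algebra generated by $\N^\Sigma$, and put $C:=U(\fh)\subseteq\W$. Lemmas \ref{lem:log} and \ref{lem:core} show that $\dim C_n>\rho^n$ for some $n\ge1$.

By Lemma \ref{lem:N}, we have
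$$\Theta(uF)=\Theta(u)F+u\Theta(F)\qquad(u\in C,\ F\in\W).$$
Thus $\Theta$ restricts to a derivation of $C$ which sends the primitive generators to primitive elements, and so it is a coderivation of $C$. By Theorem \ref{thm:BKM}, it is also a coderivation of the subcoalgebra $\E^\vee$. Hence $C\E^\vee$ is a $\Theta$-stable subcoalgebra on which $\Theta$ is a coderivation. Lemma \ref{lem:criterion} gives
$$C\E^\vee\subseteq\F^\vee.$$
Write $k=jn+i$ with $2\le i\le n+1$. We have $\E_i^\vee\ne0$ because $G_i\ne0$, and concatenation $\W_n^{\otimes j}\otimes\W_i\to\W_k$ is injective. Therefore $\dim\F_k\ge(\dim C_n)^j$. Any $\rho'$ with $\rho<\rho'<(\dim C_n)^{1/n}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repair}]
The space $\RR\oplus\N^\Sigma$ satisfies the hypotheses of Lemma \ref{lem:criterion}, and it annihilates $\Sigma$. Its annihilator is therefore a $\theta$-stable ideal containing $\Sigma$ and all $R(u,v)$, so it contains $\ker G$. Hence $\N^\Sigma\subseteq\E^\vee\cap\ff$, and $\|\N^\Sigma\|_N=O(\log N)$ by Theorem \ref{thm:upper}. Lemma \ref{lem:core} now forces $\Sigma(t_0)=\infty$. The last assertion follows from $\rho>4/3$.
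\end{proof}

\begin{remark}
We have not determined the first weight in which Conjecture \ref{conj:BKM} fails. Our argument also leaves open whether the formal multiple Eisenstein series of \cite{BI26} with all entries at least $2$ map injectively to the classical ones (see \cite{BB26}). Those series are defined by swap invariance and the harmonic product, and they may satisfy more relations than $\DR$.
\end{remark}

\end{document}
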